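# Representation of Quasistationary Distributions by First Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Ari and Jiang described all quasistationary distributions (QSDs) of an absorbed Markov chain whose non-absorbing states form a countable irreducible class. When the moment generating function (MGF) of the absorption time is infinite at the absorption parameter, they give an existence criterion, a formula for the unique QSD and a limit theorem. When it is finite, they give a Martin boundary representation. We derive both results from one elementary lemma on the first return to a finite set. In the infinite regime the set is a single state, and in the finite regime it increases to the whole space. The proof needs no time reversal, right eigenvector or Riesz decomposition. It also gives the limit theorem under a moment condition on the initial distribution, in place of finite support.

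## 1. Introduction

### 1.1. Assumptions and Definitions

Let $(X_n:n\ge0)$ be a Markov chain with transition function $p$ on $S\cup\{\Delta\}$, where $S$ is countable and $\Delta\notin S$ is absorbing. The subscript in $P_\mu,E_\mu$ or $P_x,E_x$ indicates the initial distribution or state. For a set of states $D$, put
$$\tau_D=\inf\{n\ge1:X_n\in D\},$$
and write $\tau_x=\tau_{\{x\}}$. The standing hypotheses are those of [1].

**H-1.** $E_x[e^{\beta\tau_\Delta}]<\infty$ for some $\beta>0$ and $x\in S$.

**H-2.** For all $x,y\in S$ there is $n\ge1$ with $p^n(x,y)>0$.

**Definition 1.** A *QSD* is a probability measure $\nu$ on $S$ such that $P_\nu(X_n\in\cdot\mid\tau_\Delta>n)=\nu$ for all $n$.

The case $n=1$ says that $\nu p=e^{-\lambda}\nu$ on $S$, where $e^{-\lambda}=P_\nu(\tau_\Delta>1)$. Iterating this equation gives the other cases. The number $\lambda$ is the *absorption parameter* of $\nu$.

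**Definition 2.** Let
$$\lambda_{cr}=\sup\{\lambda>0:E_x[e^{\lambda\tau_\Delta}]<\infty\}.$$
A parameter $\lambda\in(0,\lambda_{cr}]$ is in the *finite* or the *infinite MGF regime* according as $E_x[e^{\lambda\tau_\Delta}]$ is finite or infinite. A QSD with parameter $\lambda_{cr}$ is called *minimal*.

Only $\lambda_{cr}$ can be in the infinite regime. We check next that these notions do not depend on $x\in S$ and that $\lambda_{cr}<\infty$.

### 1.2. Preliminary Results

For $\lambda>0$, define the $S\times S$ matrices
$$A=e^\lambda p|_{S\times S},\qquad G=\sum_{n\ge0}A^n .$$
Their dependence on $\lambda$ is suppressed. Measures are nonnegative row vectors, and $\mu$ is called *invariant* if $\mu A=\mu$. The QSDs with parameter $\lambda$ are thus the invariant probability measures. Summing a geometric series gives
$$E_x[e^{\lambda\tau_\Delta}]=1+(e^\lambda-1)\,G(x,S).\tag{1}$$

Hypothesis H-2 has three immediate consequences.

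- The mass $G(x,S)$ is finite for all $x$ or for none, since $G(x,S)\ge A^n(x,y)G(y,S)$.
- We have $\lambda_{cr}<\infty$, since $G(x,x)\ge\sum_k(e^{\lambda n}p^n(x,x))^k$ for every $n\ge1$.
- An invariant measure $\mu$ that vanishes at one state is zero, since $\mu(y)\ge\mu(x)A^n(x,y)$.

Now let $D\subseteq S$ be finite and nonempty. Split $A=B+C$, where $C$ keeps the columns indexed by $D$ and $B$ keeps the others. Set
$$N=\sum_{n\ge0}B^n,\qquad H=NC .$$
In terms of the chain,
$$B^n(x,y)=e^{\lambda n}P_x(X_n=y,\ \tau_\Delta\wedge\tau_D>n),\qquad (B^{k-1}C)(x,y)=e^{\lambda k}P_x(\tau_D=k,\ X_k=y).$$
As in (1), every initial distribution $\mu$ on $S$ satisfies
$$E_\mu[e^{\lambda(\tau_\Delta\wedge\tau_D)}]=1+(e^\lambda-1)\,(\mu N)(S).\tag{2}$$

**Lemma 1.1.**

1. For all $n\ge0$,
$$A^n=B^n+\sum_{k=1}^nB^{k-1}C\,A^{n-k},\tag{3}$$
and therefore
$$G=N+HG.\tag{4}$$
2. If $\nu$ is invariant and $\alpha=\nu\mathbf 1_D$ is its restriction to $D$, then
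$$\alpha\le\alpha N\le\nu,\qquad \alpha H\le\alpha.\tag{5}$$

*Proof.* Expand $(B+C)^n$ and group the terms by the position of the first factor $C$. This gives (3), and summing over $n$ gives (4).

Invariance gives $\nu C=\alpha$, and hence $\nu=\alpha+\nu B$. By iteration, $\nu\ge\alpha(I+B+\dots+B^n)$ for every $n$, so $\nu\ge\alpha N\ge\alpha$. Multiplying $\alpha N\le\nu$ on the right by $C$ gives $\alpha H\le\alpha$. ∎

## 2. Results

The description of QSDs in [1] consists of Theorems 2.1 and 2.7 of that paper, one for each regime.

- Section 2.1 states the theorem for the infinite regime, which is proved in Section 3.
- Section 2.2 compares that proof with earlier ones.
- Section 2.3 states and discusses the theorem for the finite regime, which is proved in Section 4.

No result of [1] is assumed. Apart from the basic convergence theorems of integration, the only outside tool is weak compactness of measures on a compact metric space.

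### 2.1. Infinite MGF Regime

**Theorem 2.1.** *Let $\lambda_{cr}$ be in the infinite MGF regime.*

1. *A minimal QSD exists if and only if*
$$E_x[e^{\lambda_{cr}(\tau_\Delta\wedge\tau_x)}]<\infty\tag{6}$$
*for some $x\in S$. Then (6) holds for all $x$, and the only minimal QSD is*
$$\nu_{cr}(x)=\frac{e^{\lambda_{cr}}-1}{E_x[e^{\lambda_{cr}\tau_\Delta},\ \tau_\Delta<\tau_x]},\qquad x\in S.\tag{7}$$

2. *Suppose that (6) holds, that $p$ is aperiodic on $S$, and that some $x\in S$ satisfies*
$$E_x[\tau_xe^{\lambda_{cr}\tau_x},\ \tau_x<\tau_\Delta]<\infty.\tag{8}$$
*Then $P_\mu(X_n\in\cdot\mid\tau_\Delta>n)\to\nu_{cr}$ for every probability measure $\mu$ on $S$ such that*
$$E_\mu[e^{\lambda_{cr}(\tau_\Delta\wedge\tau_x)}]<\infty.\tag{9}$$
*Every finitely supported $\mu$ satisfies (9).*

We add two comments.

1. With part 2 restricted to finitely supported $\mu$, this is [1, Theorem 2.1].
2. If $y\mapsto E_y[e^{\lambda_{cr}(\tau_\Delta\wedge\tau_x)}]$ is bounded, part 2 applies to every initial distribution.

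### 2.2. Connection with Earlier Proofs

In [1], necessity, uniqueness and convergence are proved by reversing time with respect to a QSD. Four path identities translate exponential moments into properties of the reversed chain. That chain is shown to be recurrent, and positive recurrent under (8), and the ergodic theorem is then applied to it.

The classical route is the theory of $R$-recurrent matrices of Vere-Jones [13], applied to QSDs in [12]. Recent excursion versions are due to Glynn and Desai [7] and to Du and Mao [4]. These two papers take $R$-recurrence as a hypothesis, in one form or another, and construct left and right eigenvectors. In [7], uniqueness and convergence then follow from a Doob transform. For continuous-time chains with a single exit state, Cerf [2] obtains the limit from excursions and large deviations for subordinators.

Our ingredients are known. The bound $\alpha N\le\nu$ for a single state, and the subtraction in Step 2 below, form the textbook proof that a recurrent chain has a unique invariant measure up to scaling [10, Theorem 1.7.6]; see [13] for nonnegative matrices. Step 1 is a condensed form of the existence argument in [1].

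The saving comes from applying the bound before anything is known about recurrence. Since $\nu$ has finite mass, the bound gives (6) at every state at once, and in the infinite regime (6) forces the bound to be an equality. Convergence is then read off from (3). No auxiliary chain is needed, nor a separate argument to transfer recurrence or positivity between states.

### 2.3. Finite MGF Regime

Let $\lambda$ be in the finite MGF regime. By (1),
$$K(x,\cdot)=\frac{G(x,\cdot)}{G(x,S)}$$
is a probability measure for each $x\in S$. We regard it as a point of the compact metrizable space $[0,1]^S$, with the topology of pointwise convergence. The notation $x_n\to\infty$ means that each state occurs only finitely often in the sequence $(x_n)$.

**Definition 3.** The *Martin boundary* $\partial^\lambda M$ is the set of pointwise limits of sequences $K(x_n,\cdot)$ with $x_n\to\infty$. The set of its elements that are QSDs with parameter $\lambda$ is denoted by $S^\lambda$.

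In [1], a boundary point is the class of all sequences with a given limit, whereas we use the limit itself. On the boundary, the metric of [1] induces pointwise convergence of these limits. The two conventions therefore give the same set $S^\lambda$ and the same Borel probability measures on it.

**Theorem 2.2** ([1, Theorem 2.7]). *Let $\lambda$ be in the finite MGF regime. A measure $\nu$ on $S$ is a QSD with parameter $\lambda$ if and only if*
$$\nu(y)=\int_{S^\lambda}\kappa(y)\,F(d\kappa),\qquad y\in S,\tag{10}$$
*for some Borel probability measure $F$ on $S^\lambda$. In particular, such a QSD exists if and only if $S^\lambda\ne\emptyset$.*

The plan of approximating by potentials and passing to a weak limit is the classical one of Martin boundary theory, developed for chains by Doob [3] and Hunt [8]; see also [9, Chapter 10]. In that theory, $\alpha N$ is the balayage of $\nu$ onto $D$. The normalization by total mass and the equality argument in Step 3 of Section 4 are taken from [1].

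The proof in [1], which follows Sawyer [11], first constructs a compactification. It then establishes a Riesz decomposition, a criterion for being a potential, and stability under minima. Here compactness is inherited from $[0,1]^S$, and the other three results are replaced by one subtraction in (4), which gives an explicit finite combination of kernels.

## 3. Proof of the Results of Section 2.1

### 3.1. The Renewal Equation

Part 2 of Theorem 2.1 uses the finite-mean case of the renewal theorem of Erdős, Feller and Pollard [5]. We include the standard proof, as in [6, Chapter XIII], to keep the argument self-contained.

**Lemma 3.1.** *Let $(f_k)_{k\ge1}$ be a probability distribution with finite mean $m$ and $\gcd\{k:f_k>0\}=1$. Let $b_n\ge0$ have finite sum $b$. If*
$$z_n=b_n+\sum_{k=1}^nf_kz_{n-k},\qquad n\ge0,$$
*then $z_n\to b/m$.*

*Proof.* Put $r_k=\sum_{j>k}f_j$, so that $r_0=1$ and $\sum_{k\ge0}r_k=m$. Adding the equations up to index $n$ gives
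$$\sum_{k=0}^nr_kz_{n-k}=b_0+\dots+b_n.\tag{11}$$
In particular, $0\le z_n\le b$.

Let $L$ be either $\limsup z_n$ or $\liminf z_n$. By a diagonal argument, choose $n_i\to\infty$ such that $w_j=\lim_iz_{n_i-j}$ exists for every $j\ge0$ and $w_0=L$. Bounded convergence gives $w_j=\sum_kf_kw_{j+k}$. All the $w_j$ lie on one side of $L$, so $w_j=L$ and $f_k>0$ imply $w_{j+k}=L$. By the gcd condition, there is $j_0$ such that $w_j=L$ for all $j\ge j_0$. Taking the limit in (11) along $n=n_i-j_0$ gives $mL=b$. ∎

### 3.2. Proof of Theorem 2.1

For $x\in S$, apply Lemma 1.1 with $D=\{x\}$, and write $\eta_x=N(x,\cdot)$. Column $x$ of $B$ is zero, so $\eta_x(x)=1$. The row $H(x,\cdot)$ is supported on $x$, with
$$H(x,x)=E_x[e^{\lambda\tau_x},\ \tau_x<\tau_\Delta].$$
Unless stated otherwise, $\lambda=\lambda_{cr}$. By (2), condition (6) says that $\eta_x(S)<\infty$.

**Step 1: Sufficiency.** Suppose that (6) holds at $x$. For $0<\lambda<\lambda_{cr}$, sum row $x$ of (4) and divide by $G(x,S)<\infty$ to get
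$$1=\frac{N(x,S)}{G(x,S)}+H(x,x).$$
As $\lambda\uparrow\lambda_{cr}$, each of $N(x,S)$, $G(x,S)$ and $H(x,x)$ increases to its value at $\lambda_{cr}$. The first of these values is finite and the second is infinite. Hence $H(x,x)=1$ at $\lambda_{cr}$, and
$$\eta_xA=\eta_xB+\eta_xC=(\eta_x-\delta_x)+H(x,x)\delta_x=\eta_x .$$
Thus $\eta_x/\eta_x(S)$ is a minimal QSD.

**Step 2: Necessity, uniqueness and the formula.** Let $\nu$ be a minimal QSD and let $x$ be any state in $S$. Then $\nu(x)>0$, and (5) gives $\nu(x)\eta_x\le\nu$. So $\eta_x(S)<\infty$, which is (6).

By Step 1, $\eta_x$ is invariant. Therefore $\nu-\nu(x)\eta_x$ is a nonnegative invariant measure. It vanishes at $x$, so it is zero. Hence
$$\nu=\frac{\eta_x}{\eta_x(S)},\qquad \nu(x)=\frac1{\eta_x(S)},$$
which proves uniqueness. Formula (7) follows because (2) and $H(x,x)=1$ give
$$(e^\lambda-1)\eta_x(S)=E_x[e^{\lambda(\tau_\Delta\wedge\tau_x)}]-H(x,x)=E_x[e^{\lambda\tau_\Delta},\ \tau_\Delta<\tau_x].$$

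**Step 3: Convergence.** Take $x$ as in (8), and let $f_k=e^{\lambda k}P_x(\tau_x=k)$. By Steps 1 and 2, $\eta_x(S)<\infty$ and $\sum_kf_k=H(x,x)=1$. The mean $m=\sum_kkf_k$ is finite by (8). Every $n\ge1$ with $p^n(x,x)>0$ is a sum of integers $k$ with $f_k>0$, so aperiodicity gives the gcd condition.

Fix $V\subseteq S$ and set $z_n=A^n(x,V)$. For any initial distribution $\mu$ on $S$, equation (3) gives
$$(\mu A^n)(V)=(\mu B^n)(V)+\sum_{k=1}^na_kz_{n-k},\qquad a_k=e^{\lambda k}P_\mu(\tau_x=k).\tag{12}$$
For $\mu=\delta_x$, this is the renewal equation with $b_n=B^n(x,V)$. Lemma 3.1 therefore gives $z_n\to\eta_x(V)/m$.

Now let $\mu$ satisfy (9). By (2), the numbers $(\mu B^n)(S)$ are summable, so they tend to zero. The sum $a=\sum_ka_k$ is finite by (9) and positive by H-2. Dominated convergence in (12) gives $(\mu A^n)(V)\to a\,\eta_x(V)/m$. Dividing by the same limit for $V=S$, we obtain
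$$P_\mu(X_n\in V\mid\tau_\Delta>n)=\frac{(\mu A^n)(V)}{(\mu A^n)(S)}\longrightarrow\frac{\eta_x(V)}{\eta_x(S)}=\nu_{cr}(V).$$

Finally, let $y\in S$. A shortest path from $x$ to $y$ does not return to $x$, so $B^j(x,y)>0$ for some $j\ge0$. Since
$$B^j(x,y)\,N(y,S)\le N(x,S)<\infty,$$
we have $N(y,S)<\infty$. By (2), every finitely supported $\mu$ satisfies (9). ∎

## 4. Proof of the Results of Section 2.3

By Tonelli's theorem, a mixture of invariant probability measures is an invariant probability measure. So (10) always defines a QSD with parameter $\lambda$.

For the converse, let $\mathcal K$ be the closure of $\{K(x,\cdot):x\in S\}$ in $[0,1]^S$. From $G=I+GA$ we get
$$K(x,\cdot)A=K(x,\cdot)-\frac{\delta_x}{G(x,S)}.\tag{13}$$
Fatou's lemma then gives
$$\kappa(S)\le1,\qquad\kappa A\le\kappa\qquad\text{for all }\kappa\in\mathcal K.\tag{14}$$
By (13), no $K(x,\cdot)$ is invariant. So if $K(x_n,\cdot)$ converges to an invariant measure, no state occurs infinitely often in $(x_n)$. It follows that $S^\lambda$ is exactly the set of $\kappa\in\mathcal K$ for which both relations in (14) are equalities. In particular, it is a Borel set.

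Let $\nu$ be a QSD with parameter $\lambda$.

**Step 1: Finite combinations.** For a finite nonempty $D\subseteq S$, let $\alpha=\nu\mathbf 1_D$. By (5), $\alpha-\alpha H$ is a nonnegative measure supported on $D$. By (4),
$$\alpha G=\alpha N+\alpha HG.$$
The left side has finite mass, because $D$ is finite and $\lambda$ is in the finite regime. We may therefore subtract and obtain $(\alpha-\alpha H)G=\alpha N$.

Define a finite measure on $\mathcal K$ by
$$F_D=\sum_{x\in D}(\alpha-\alpha H)(x)\,G(x,S)\,\delta_{K(x,\cdot)}.$$
Then $\int\kappa\,F_D(d\kappa)=\alpha N$, so (5) becomes
$$\nu\mathbf 1_D\le\int\kappa\,F_D(d\kappa)\le\nu.\tag{15}$$
Each $K(x,\cdot)$ has mass one, so summing (15) over $S$ gives $\nu(D)\le F_D(\mathcal K)\le1$.

**Step 2: The limit.** Let $D$ increase to $S$ along a sequence of finite sets. Since $\mathcal K$ is compact and metrizable and $F_D(\mathcal K)\to1$, a subsequence of the $F_D$ converges weakly to a Borel probability measure $F$ on $\mathcal K$. Each map $\kappa\mapsto\kappa(y)$ is bounded and continuous, so (15) gives
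$$\nu(y)=\int_{\mathcal K}\kappa(y)\,F(d\kappa),\qquad y\in S.$$

**Step 3: Concentration on $S^\lambda$.** By Tonelli's theorem,
$$\int\bigl(1-\kappa(S)\bigr)\,F(d\kappa)=1-\nu(S)=0,$$
and, for each $y\in S$,
$$\int(\kappa-\kappa A)(y)\,F(d\kappa)=(\nu-\nu A)(y)=0.$$
These countably many integrands are nonnegative by (14), so they all vanish $F$-almost everywhere. Hence $F(S^\lambda)=1$, which proves (10) and Theorem 2.2. ∎
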